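\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{open-question}{Open Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Stable Menus of Public Goods:\\ Polylogarithmic Existence, Constant-Ratio Lotteries, and the Exact Threshold for Strategyproofness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A menu of public goods is $(t,u)$-stable if every offered good is used by at least $t$ agents and no unoffered good is preferred to the whole menu by $u$ agents. Fish, Gonczarowski, and Hart asked how large the ratio $\frac{u-1}{t-1}$ must be, as a function of the number $g$ of goods, to guarantee a stable menu. The best published sufficient ratio is linear in $g$. We show that $O(\log^2 g)$ suffices. For lotteries that always draw a feasible menu, we show that an absolute constant suffices to bound the expected lobby of every good. Finally, for every $g$ and $t\ge2$ we determine when a stable menu can be selected by a strategyproof mechanism: exactly when the ratio is at least $2^{g-1}$. Whether a constant ratio suffices without randomization remains open.
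\end{abstract}

\tableofcontents
\clearpage

\section{Introduction}

\textbf{Can a university with a large course catalog avoid both half-empty classes and large groups of students asking for a missing one?} Every course it adds draws students away from the others, and every course it cancels sends its students looking for an alternative. \textbf{Does it help to vary the offering from term to term?} The university might then ask that every class be viable in every term, but that the demand for each missing course be small only on average. \textbf{And what is lost if students may misreport their preferences?} We study these questions in the model of \citet{FGH}. The guarantees we obtain depend on the size of the catalog in very different ways: polylogarithmically, not at all, and exponentially.

\paragraph{Defining Stability.} There are $g$ public goods, and each agent ranks some of them. Given a menu of offered goods, each agent uses the offered good they rank highest. The menu is \emph{$t$-feasible} if each offered good has at least $t$ users. The \emph{lobby} of an unoffered good consists of the agents who would use it if it were added. The menu is \emph{$(t,u)$-stable} if it is $t$-feasible and every lobby has fewer than $u$ members. Throughout, $t\ge2$.

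\paragraph{Existence.} \citet{FGH} show that for $3\le g\le 6$, a stable menu is guaranteed exactly when $\frac{u-1}{t-1}\ge2$. For $g\ge7$, they show that a ratio of about $23/11$ is necessary and that $g-2$ suffices for complete preferences. Their main open question asks for the asymptotic dependence on $g$. \citet{Fish} improves the two bounds to about $8/3$ and $g/2+\log_2(g+1)$. Our first result replaces the linear upper bound by a polylogarithmic one. It allows incomplete preferences.

\begin{theorem}\label{thm:polylog}
Let $g\ge2$ and $\frac{u-1}{t-1}\ge 25\lceil\log_5 g\rceil^2$. Then every menu selection problem with $g$ goods has a $(t,u)$-stable menu.
\end{theorem}

The proof sorts the agents into layers, each of which contributes little to any lobby, and minimizes a cost that charges for offered goods and for deep layers. Our second result removes the dependence on $g$ altogether, at the price of bounding lobbies in expectation. Feasibility still holds with certainty.

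\begin{theorem}\label{thm:lottery}
Every menu selection problem has a probability distribution over $t$-feasible menus under which the lobby of every good has expected size at most $34(t-1)$.
\end{theorem}

This is optimal up to the value of the constant, since a good listed by exactly $t-1$ agents, who list nothing else, has a lobby of size $t-1$ under every feasible menu. The proof analyzes a simple procedure: start with all goods, examine them once in random order, and remove each good that has too few users when its turn comes.

\paragraph{Strategyproofness.} For complete preferences, \citet{FGH} give a strategyproof stable mechanism when $g=2$. They rule out anonymous ones for $3\le g\le6$ at the ratio $2$, and ask what happens for larger ratios, larger populations, and more goods. We determine the exact threshold for all $g$ and $t$.

\begin{theorem}[For more details, see Theorem~\ref{thm:sp}]\label{thm:sp-informal}
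A strategyproof mechanism that selects a $(t,u)$-stable menu for every menu selection problem with $g$ goods exists if and only if $\frac{u-1}{t-1}\ge2^{g-1}$. For complete preferences and more than $2^{g-1}(t-1)$ agents, one exists if and only if $\frac{u-1}{t-1}\ge2^{g-2}$.
\end{theorem}

The mechanism attaining these bounds is anonymous and uses only first choices. The impossibility does not assume anonymity.

\vspace{1em}

We do not fully resolve the question of \citet{FGH}. For deterministic menus, the gap that remains is between a constant and $O(\log^2g)$.

\begin{open-question}
Is there a constant $C$ such that every menu selection problem has a $(t,u)$-stable menu whenever $\frac{u-1}{t-1}\ge C$?
\end{open-question}

\subsection{Related Work}

The closest works are those of \citet{FGH} and \citet{Fish}, discussed above. The model is also related to college admissions with lower quotas \citep{BFIM}, in which a college that attracts too few students is closed.

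In committee selection, a bound on the number of selected candidates takes the place of feasibility. \citet{CJMW} use the minimax theorem to obtain stable lotteries in that setting, and we use it in the same way. \citet{JMW} show that with $n$ voters, some $k$ candidates leave only lobbies of size $O(n/k)$. Their method is to satisfy most voters and recurse on the rest, and the constant was improved by \citet{CLRVW} and through the ideas of \citet{SNL}. We use this recursion and a lemma from the last paper, in the form given by \citet{CRW}. These results do not guarantee any users to an individual selected candidate, which is the difficulty in our setting. The way we merge layers is similar to the logarithmic method for data structures of \citet{BS}.

Eliminating alternatives with too little support and transferring their supporters is the idea behind the single transferable vote. \citet{DFLLP} study rules of this kind for elections with thresholds. We choose the order of elimination at random.

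Finally, \citet{FGH} derive their impossibility result from the Gibbard--Satterthwaite theorem \citep{Gibbard,Satterthwaite}. Ours is proved by induction on the number of goods. One step uses a pivotal agent, a device familiar from the proof of that theorem by \citet{Barbera}.

\section{Model and Notation}\label{sec:model}

We use the model of \citet{FGH}, writing preferences as lists.

\begin{definition}[Menu Selection Problem]
A \emph{menu selection problem} consists of a set $N$ of $n$ agents, a set $G$ of $g$ goods, and for each agent a \emph{list}: a possibly empty sequence of distinct goods, in decreasing order of preference. Preferences are \emph{complete} if every list contains every good.
\end{definition}

A \emph{menu} is a set $O\subseteq G$ of \emph{offered} goods. Under $O$, each agent \emph{uses} the first good on their list that belongs to $O$. If there is no such good, the agent uses nothing, which is worse for them than any listed good.

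\begin{definition}[Lobby; Stability]
The \emph{lobby} of $j\in G\setminus O$ is the set of agents who use $j$ under $O\cup\{j\}$. The lobby of an offered good is empty. We write $\ell_j(O)$ for the size of the lobby of $j$. The menu $O$ is \emph{$t$-feasible} if every good in $O$ has at least $t$ users. It is \emph{$(t,u)$-stable} if, in addition, $\ell_j(O)\le u-1$ for all $j\in G$.
\end{definition}

\begin{fact}[Monotonicity]\label{fact:mono}
Adding goods to a menu adds no agent to any lobby. Removing a good affects only the agents who used it. In particular, no remaining good loses a user.
\end{fact}

\section{A Polylogarithmic Upper Bound}\label{sec:polylog}

In this section we prove Theorem~\ref{thm:polylog}. A ratio of $g-1$ always suffices \citep[Proposition~1.2]{FGH}, so we may assume $g\ge6$. Set
\[
R:=\lceil\log_5g\rceil\ge2,\qquad \lambda:=(t-1)R,\qquad h:=25\lambda .
\]
Call a set $U$ of agents \emph{quiet} under a menu if every lobby contains at most $h$ members of $U$. A set of at most $h$ agents is always quiet, and a quiet set stays quiet when goods are added.

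\subsection{Covering a Set of Agents}

We first show that any set of agents can be split into quiet layers using few goods, if feasibility is ignored. We rely on the following result.

\begin{lemma}[{\citealp{SNL}; see \citealp[Lemma~1]{CRW}}]\label{lem:snl}
Let $U$ be a finite nonempty set of agents with complete preferences $\succ_i$ over $G$, and let $p\in[0,1]$. There is a distribution $D$ over $G$ such that, for every $j\in G$, at most $p|U|$ agents $i\in U$ satisfy $\Pr_{b\sim D}[j\succ_i b]>1-p$.
\end{lemma}

\begin{lemma}\label{lem:cover}
For every $U\subseteq N$ there are a menu $S$ and a partition $U=U_0\cup U_1\cup\cdots$ into sets that are quiet under $S$, such that
\[
\lambda|S|+\sum_{m\ge0}m|U_m|\le\frac{|U|}{4}.
\]
\end{lemma}

\begin{proof}
We use induction on $|U|$. If $|U|\le h$, take $S=\emptyset$ and $U_0=U$.

Otherwise, complete each list by appending the missing goods, and apply Lemma~\ref{lem:snl} with $p=h/|U|<1$. For $i\in U$, let $B_i$ be the shortest prefix of $i$'s completed list that has probability at least $p$ under $D$. Let $S_0$ consist of $\lceil3/p\rceil\le4/p$ independent draws from $D$, and let $U':=\{i\in U: S_0\cap B_i=\emptyset\}$. Each agent is in $U'$ with probability at most $e^{-3}<1/20$, so we can fix $S_0$ with $|U'|\le|U|/20$.

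The set $U_0:=U\setminus U'$ is quiet under $S_0$. Indeed, if $i\in U_0$ is in the lobby of $j$, then $j$ strictly precedes some good of $B_i$ on $i$'s completed list. The prefix ending at $j$ therefore has probability less than $p$. By Lemma~\ref{lem:snl}, this holds for at most $p|U|=h$ agents.

Apply the induction hypothesis to $U'$, obtaining a menu $S'$ and parts that we number $U_1,U_2,\dots$. For $S:=S_0\cup S'$, all parts are quiet, and
\[
\lambda|S|+\sum_m m|U_m|\le\frac{4\lambda}{h}|U|+|U'|+\frac{|U'|}{4}\le\Bigl(\frac4{25}+\frac1{16}\Bigr)|U|\le\frac{|U|}4.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:polylog}}

A \emph{layering} is a menu $O$ together with a \emph{depth} $d(i)\in\{1,2,\dots\}$ for each agent, such that each set $d^{-1}(k)$ is quiet under $O$. Its \emph{cost} is the nonnegative integer
\[
\lambda|O|+\sum_{i\in N}\bigl(d(i)-1\bigr).
\]
Offering all goods and giving everyone depth $1$ is a layering of cost $\lambda g$. Fix a layering $(O,d)$ of minimum cost and, subject to that, with $|O|$ minimum.

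\begin{lemma}\label{lem:depth}
Every agent has depth at most $R$.
\end{lemma}

\begin{proof}
Let $n_k$ be the number of agents of depth at least $k$, and let $T_k:=\sum_{m\ge k}n_m$. Then $T_2=\sum_i(d(i)-1)\le\lambda g$.

Fix $k$, and apply Lemma~\ref{lem:cover} to the set $U$ of agents of depth at least $k$. Adding $S$ to $O$ and giving depth $k+m$ to the agents of $U_m$ yields another layering. Since $\sum_{i\in U}(d(i)-k)=T_{k+1}$, the cost changes by at most $n_k/4-T_{k+1}$. Minimality gives $n_k\ge4T_{k+1}$, and hence
\[
T_k=n_k+T_{k+1}\ge5T_{k+1}.
\]
It follows that $n_R\le T_R\le\lambda g/5^{R-2}\le h$. Thus the agents of depth at least $R$ form a quiet set. If any of them had depth greater than $R$, giving all of them depth $R$ would lower the cost.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polylog}]
By Lemma~\ref{lem:depth}, every lobby has size at most $Rh=25R^2(t-1)\le u-1$.

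Suppose that some $j\in O$ has at most $t-1$ users. Remove $j$ and give its users depth $R+1$. By Lemma~\ref{lem:depth} they are the only agents of that depth, so they form a quiet set. The other layers remain quiet by Fact~\ref{fact:mono}. The cost changes by at most $-\lambda+(t-1)R=0$ and the menu is smaller, contradicting the choice of $(O,d)$. Hence $O$ is $t$-feasible.
\end{proof}

\section{A Constant Upper Bound for Lotteries}\label{sec:lottery}

In this section we prove Theorem~\ref{thm:lottery}. The main step is to bound the total size of the lobbies left by Algorithm~\ref{alg}.

\begin{algorithm}[ht]
\caption{Elimination in random order}\label{alg}
\begin{algorithmic}
\State Give each good $j$ an independent uniform mark $\tau_j\in(0,1)$, and set $O\gets G$.
\For{each good $j$, in decreasing order of marks}
\State Examine $j$: if it has fewer than $t$ users under $O$, set $O\gets O\setminus\{j\}$.
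\EndFor
\State \Return $O$.
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:average}
The output $O$ of Algorithm~\ref{alg} is always $t$-feasible, and
\[
\E\sum_{j\in G}\ell_j(O)\le34(t-1)g .
\]
\end{proposition}

We first derive the theorem from this proposition.

\begin{proof}[Proof of Theorem~\ref{thm:lottery}]
Let $(m_j)_{j\in G}$ be positive integers. Replace each good $j$ by $m_j$ copies, which appear consecutively and in a common order wherever $j$ appeared. By Proposition~\ref{prop:average}, the new problem has a $t$-feasible menu whose lobbies have total size at most $34(t-1)\sum_jm_j$.

This menu contains at most one copy of each good, since a second copy would have no users. It therefore corresponds to a $t$-feasible menu $O$ of the original problem. For $j\notin O$, each copy of $j$ has a lobby of size $\ell_j(O)$. Hence $\sum_jm_j\ell_j(O)\le34(t-1)\sum_jm_j$.

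There are finitely many menus, so by continuity, every distribution $y$ over $G$ admits a $t$-feasible $O$ with $\sum_jy_j\ell_j(O)\le34(t-1)$. By the minimax theorem, some distribution over $t$-feasible menus satisfies $\E\,\ell_j(O)\le34(t-1)$ for all $j$.
\end{proof}

\subsection{Notation}

We let time $s$ run \emph{downward} from $1$ to $0$, so that good $j$ is examined at time $\tau_j$. The state at time $s$ is the state after all goods with marks at least $s$ have been examined. A good is \emph{pending} if it has not yet been examined. The variables $-\ln\tau_j$ are independent exponentials. Thus, given the history up to any stopping time $\sigma$, the marks of the pending goods are independent and uniform on $(0,\sigma)$.

Call an offered good \emph{weak} if it has fewer than $t$ users. By Fact~\ref{fact:mono}, an offered good that is not weak never becomes weak and is never removed. So every weak good is pending, and the output is $t$-feasible.

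Let $I$ be the set of agents whose first choice is weak at time $1$. Every other agent has an empty list or keeps their first choice, and so belongs to no lobby. An agent $i\in I$ is \emph{unsettled} if at least two goods on their list are offered and the first two of these are both weak. Let $\kappa_i\in(0,1]$ be the first time, that is, the largest $s$, at which $i$ is not unsettled. This is a stopping time, and it exists because no good is weak at the end.

The idea is that at time $s$ about one good in $1/s$ is pending, so agent $i$ should end up about $1/\kappa_i$ places down their list. On the other hand, agents who settle late must be using weak goods, and these have few users.

\subsection{Proof of Proposition~\ref{prop:average}}

\begin{lemma}\label{lem:settle}
$\sum_{i\in I}\E[1/\kappa_i]\le2(t-1)g$.
\end{lemma}

\begin{proof}
Call an agent an \emph{early user} of $j$ if they use $j$ at time $1$ and $j$ is weak then, or if they move to $j$ at an examination just before which $j$ is weak.

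Each good $j$ has at most $2(t-1)$ early users. If $j$ is never weak, it has none. Otherwise, consider the last examination just before which $j$ is weak. At that point $j$ has at most $t-1$ users, who include all of its early users so far, and the examination moves at most $t-1$ agents.

Next, at every time $s\ge\kappa_i$, agent $i\in I$ is an early user of a pending good. This holds at time $1$. Just before any examination at a time $s\ge\kappa_i$, the agent is unsettled. If their current good is examined, it is removed, and they move to a good that was weak and is still pending. If another good is examined, they keep their current good.

Fix $s\in(0,1)$ and let $\sigma_i:=\max(\kappa_i,s)$. Given the history up to $\sigma_i$, the good that $i$ uses at time $\sigma_i$ is still pending at time $s$ with probability $s/\sigma_i$. In that event, at time $s$ agent $i$ is an early user of a pending good. The expected number of goods pending at time $s$ is $sg$, so
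\[
\sum_{i\in I}\E\Bigl[\frac{s}{\max(\kappa_i,s)}\Bigr]\le2(t-1)\,sg .
\]
Divide by $s$ and let $s\to0$, using monotone convergence.
\end{proof}

Let $\rho_i$ be the number of lobbies to which agent $i$ belongs at the end. Comparing $\rho_i$ with $1/\kappa_i$ takes some care, because $\kappa_i$ depends on which goods are pending. The following estimate, proved in Appendix~\ref{app}, holds at every stopping time. Define
\[
f(x):=\one[x<8]+\frac{36}{\max(x,8)^2}.
\]

\begin{lemma}\label{lem:thin}
Fix a set of $r\ge1$ goods, and let $\kappa\in(0,1]$ be a stopping time. The probability that at most one of these goods is pending at time $\kappa$ is at most $\E f(r\kappa)$.
\end{lemma}

\begin{lemma}\label{lem:rank}
For every $i\in I$, we have $\E\rho_i\le17\,\E[1/\kappa_i]$.
\end{lemma}

\begin{proof}
If $\rho_i\ge r$, then $i$ lists at least $r$ goods and the first $r$ of them are all eventually removed. In that case, those of them that are offered at time $\kappa_i$ are weak. Since $i$ is not unsettled at time $\kappa_i$, at most one of them is offered, and so at most one is pending. Lemma~\ref{lem:thin} gives $\Pr[\rho_i\ge r]\le\E f(r\kappa_i)$. The function $f$ is nonincreasing and $\int_0^\infty f=17$. Therefore
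\[
\E\rho_i\le\E\sum_{r\ge1}f(r\kappa_i)\le17\,\E[1/\kappa_i].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:average}]
We have already seen that the output is $t$-feasible. Since $\sum_j\ell_j(O)=\sum_{i\in I}\rho_i$, the bound follows from Lemmas~\ref{lem:settle} and~\ref{lem:rank}.
\end{proof}

\section{Strategic Considerations}\label{sec:sp}

We now fix the agents and the goods, and let the agents report their lists.

\begin{definition}[Mechanism]
A \emph{mechanism} maps each profile of lists to a menu. It is \emph{$t$-feasible} or \emph{$(t,u)$-stable} if its output always has that property for the reported lists. It is \emph{strategyproof} if no agent can, by changing only their own report, obtain a menu under which they are strictly better off. Here, as the goods are public, agents use offered goods according to their true lists. A mechanism \emph{on complete preferences} is defined in the same way, with all true and reported lists complete.
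\end{definition}

For $k\ge1$, write $\alpha_k:=2^{k-1}(t-1)$, and set $\alpha_0:=0$.

\begin{theorem}\label{thm:sp}
Let $t\ge2$ and $u\ge1$.
\begin{enumerate}
\item[(1)] For every $g\ge1$ and $n\ge u$, a strategyproof $(t,u)$-stable mechanism exists if and only if $u>\alpha_g$.
\item[(2)] For every $g\ge2$ and $n>\alpha_g$, a strategyproof $(t,u)$-stable mechanism on complete preferences exists if and only if $u>\alpha_{g-1}$.
\end{enumerate}
\end{theorem}

\subsection{A Strategyproof Mechanism}

For $S\subseteq G$, let $x(S)$ be the number of agents whose reported first choice is in $S$. Call $S$ \emph{unpopular} if $x(S)\le\alpha_{|S|}$. The empty set is unpopular. The union of two unpopular sets is also unpopular, since if neither contains the other, then
\[
x(S\cup S')\le\alpha_{|S|}+\alpha_{|S'|}\le2\alpha_{|S\cup S'|-1}=\alpha_{|S\cup S'|}.
\]
Hence there is an unpopular set $S^*$ that contains all others.

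\begin{proposition}\label{prop:mechanism}
For every $n$, the mechanism that offers $G\setminus S^*$ is strategyproof and $t$-feasible, and every lobby under its output has size at most $\alpha_{|S^*|}$.
\end{proposition}

\begin{proof}
If $j$ is offered, then $\{j\}$ is not unpopular, so $j$ is the first choice of at least $t$ agents. Every member of a lobby has their first choice in $S^*$, and there are at most $\alpha_{|S^*|}$ such agents.

An agent whose list is empty or whose first choice is offered cannot gain by misreporting. Any other agent is already counted in $x(S^*)$. So $S^*$ remains unpopular after any misreport by that agent, and the menu can only shrink.
\end{proof}

\subsection{Impossibility Below the Threshold}

We use strategyproofness through the following reformulation.

\begin{fact}\label{fact:sp}
A mechanism is strategyproof if and only if it has property (S1) below, and in that case it also has property (S2).
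\begin{enumerate}
\item[(S1)] If $c$ is offered and one agent switches to a list containing $c$, then afterward $c$ or a good preceding $c$ on that list is offered.
\item[(S2)] If $c$ is offered and any number of agents switch to lists starting with $c$, then $c$ remains offered.
\end{enumerate}
\end{fact}

Indeed, a violation of (S1) is exactly a situation in which an agent whose true list is the new one gains by reporting the old one. Property (S2) follows by applying (S1) to one agent at a time.

Call a mechanism \emph{unanimous} if it offers $a$ whenever all lists start with $a$, for every good $a$. The following proposition is the heart of the lower bound.

\begin{proposition}\label{prop:unanimous}
If a mechanism for $k\ge1$ goods is strategyproof, $t$-feasible, and unanimous, then the number of agents exceeds $\alpha_k$.
\end{proposition}

We prove it by induction on $k$, using the following operation. Let $M$ be a strategyproof $t$-feasible mechanism. Choose a good $a$ and a set $X$ of agents, and fix lists starting with $a$ for all agents outside $X$. The resulting \emph{restriction} of $M$ is the following mechanism for the agents $X$ and the goods $G\setminus\{a\}$: append $a$ to each reported list, apply $M$, and delete $a$ from the output. The restriction inherits (S1), so it is strategyproof. It is $t$-feasible provided that, at the profiles that arise, the agents outside $X$ never use a good other than $a$.

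\begin{lemma}\label{lem:block}
Let $k\ge2$, and assume Proposition~\ref{prop:unanimous} for $k-1$ goods. Let $M$ be a strategyproof, $t$-feasible, unanimous mechanism for $k$ goods. Let $a$ be a good, and let $X$ be a set of at most $\alpha_{k-1}$ agents. Then $M$ offers $a$ whenever the lists of all agents outside $X$ start with $a$ and the lists of all agents in $X$ contain $a$.
\end{lemma}

\begin{proof}
By (S2), it suffices to consider profiles in which every agent outside $X$ reports the one-good list $(a)$. Call these \emph{$X$-profiles}, whatever the agents in $X$ report.

The corresponding restriction of $M$ is $t$-feasible, so by assumption it is not unanimous. Thus some good $b\ne a$ is not offered at an $X$-profile in which the lists of all agents in $X$ start with $b$. By (S2), $b$ is not offered at any $X$-profile.

We claim that no good other than $a$ is offered at any $X$-profile. Suppose that some $c\notin\{a,b\}$ is. Starting from that profile, switch all agents to the list $(b,c)$ one at a time, beginning with the agents in $X$. By (S1), $c$ remains offered for as long as $b$ is not offered. By unanimity, $b$ is offered at the end. Let $z$ be the agent whose switch first causes $b$ to be offered, and let $B$ be the set of agents who switched before $z$. Then $X\subseteq B$, so all agents outside $B\cup\{z\}$ report $(a)$ at this point.

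Keeping those agents' reports fixed, consider the following profiles.
\begin{center}
\begin{tabular}{c|c|c|c|l}
Row & Agents in $B$ & Agent $z$ & Menu contains & Reason\\
\hline
1 & $(b,c)$ & $(a)$ & $c$ & choice of $z$\\
2 & $(b,c)$ & $(b,c)$ & $b$ & choice of $z$\\
3 & $(b)$ & $(b,c)$ & $b$ & (S2) on row 2\\
4 & $(b)$ & $(c,b)$ & $b$ & (S1) on row 3, and feasibility\\
5 & $(b,c)$ & $(c,b)$ & $b$ and $c$ & (S2) on rows 4 and 1
\end{tabular}
\end{center}
In row 4, property (S1) shows that $c$ or $b$ is offered, and $c$ cannot be offered because only $z$ lists it and $t\ge2$. In row 5, the only user of $c$ is $z$. This contradicts feasibility and proves the claim.

Finally, start from the profile in which everyone reports $(a)$, where $a$ is offered. Switch the agents in $X$, one at a time, to the given lists containing $a$. By (S1) the menu is nonempty after each switch, and by the claim it equals $\{a\}$.
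\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unanimous}]
For $k=1$, the good is offered at some profile, so there are at least $t>\alpha_1$ agents.

Let $k\ge2$, and suppose that there are at most $\alpha_k=2\alpha_{k-1}$ agents. Partition them into sets $X$ and $Y$ of size at most $\alpha_{k-1}$ each. Fix a good $a$, give each agent in $Y$ a complete list starting with $a$, and consider the resulting restriction to $X$.

By Lemma~\ref{lem:block} applied to $a$ and $X$, the good $a$ is offered at every profile that arises. So the agents in $Y$ always use $a$, and the restriction is $t$-feasible.

Now suppose that the lists of all agents in $X$ start with some $b\ne a$. Every agent in $Y$ lists $b$, so Lemma~\ref{lem:block} applied to $b$ and $Y$ shows that $b$ is offered. So the restriction is also unanimous. The induction hypothesis gives $|X|>\alpha_{k-1}$, a contradiction.
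\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sp}]
Sufficiency in both parts follows from Proposition~\ref{prop:mechanism}. For part (2), note that $x(G)=n>\alpha_g$, so $|S^*|\le g-1$.

For necessity in part (1), fix empty lists for $n-u$ agents. This leaves a strategyproof $t$-feasible mechanism for $u$ agents. It is unanimous, because an unoffered common first choice would have a lobby of size $u$. By Proposition~\ref{prop:unanimous}, $u>\alpha_g$.

For necessity in part (2), suppose that $u\le\alpha_{g-1}$, so that $n>2u$. Fix a good $a$, and fix complete lists starting with $a$ for $n-u\ge u$ agents. By stability, $a$ is then always offered. Define a mechanism for the other $u$ agents and the goods $G\setminus\{a\}$ as follows. Extend each reported list by $a$ and then by the missing goods in a fixed order, apply the given mechanism, and delete $a$ from the output.

This mechanism inherits (S1), and it is unanimous by stability. It is $t$-feasible, since every user of a good $c\ne a$ ranks $c$ above $a$, and so is one of the $u$ agents and has $c$ on their reported list. Proposition~\ref{prop:unanimous} gives $u>\alpha_{g-1}$, a contradiction.
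\end{proof}

\section{Discussion}

Stable menus exist at a polylogarithmic ratio, while selecting one in a strategyproof way requires an exponential ratio. For large catalogs, incentives are therefore a far greater obstacle than existence.

The main limitation of our results is the gap left by Theorem~\ref{thm:polylog}. Its proof loses one logarithm because a lobby may draw on every layer, and another because removing a good may send its users to the deepest layer. We have not optimized its constant; as stated, it improves on the bound of \citet{Fish} for all $g\ge1250$. The proof also does not, as written, give an efficient algorithm.

Theorem~\ref{thm:lottery} does not close this gap. It bounds the expected lobby of each fixed good, and the good with the largest lobby may change from one draw to the next. It does show that a lower bound growing with $g$ cannot be proved by averaging lobbies against fixed weights on the goods. Any such proof must choose the contesting good in response to the menu.

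For strategyproofness, the case that remains is that of complete preferences and at most $2^{g-1}(t-1)$ agents. Small populations matter there. For $g=3$, Theorem~\ref{thm:sp} gives an anonymous strategyproof mechanism at ratio $2$ whenever $n>4(t-1)$, whereas \citet{FGH} show that none exists when $n=2t-1$. For a mechanism on complete preferences that must handle every population size, our results place the threshold between $2^{g-2}$ and $2^{g-1}$.

\appendix

\section{Supporting Lemma}\label{app}

The proof below is a fourth-moment argument. The polynomial it uses is the classical Charlier polynomial of degree four.

\begin{proof}[Proof of Lemma~\ref{lem:thin}]
If $r<8$, then $f(r\kappa)\ge1$, so assume $r\ge8$. Let $K=K(s)$ be the number of the $r$ goods that are pending at time $s$, and let $\mu:=rs$. Write $(K)_p:=K(K-1)\cdots(K-p+1)$.

Any $p$ goods that are pending at time $s$ are all still pending at time $s'<s$ with conditional probability $(s'/s)^p$. So $(K)_p/\mu^p$ is a martingale as $s$ decreases, and hence so is
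\[
Q(s):=\sum_{p=0}^4(-1)^p\binom4p\frac{(K)_p}{\mu^p}
=\frac{\bigl((K-\mu)^2-3K+1\bigr)^2-4\mu K-2\mu^2-1}{\mu^4}.
\]
The second equality is verified by comparing coefficients of powers of $\mu$. At time $1$ we have $K=\mu=r$, so $Q(1)=(3r^2-6r)/r^4\le3/r^2$.

For $\mu\ge8$ we have the following bounds.
\begin{itemize}
\item If $K\le1$, then $Q=1-4K/\mu\ge1/2$.
\item If $K\le3\mu$, then dropping the square gives $Q\ge-(14\mu^2+1)/\mu^4\ge-15/\mu^2$.
\item If $K>3\mu$, then $K>24$, so $(K-\mu)^2-3K+1\ge\frac49K^2-3K\ge7K$. Also $4\mu K+2\mu^2+1\le2K^2$. Thus $Q\ge0$.
\end{itemize}
Together these give $\one[K\le1]\le2Q+30/\mu^2$ whenever $\mu\ge8$.

Let $\sigma:=\max(\kappa,8/r)\le1$. The martingale $Q$ is bounded on $[8/r,1]$, so optional stopping gives $\E Q(\sigma)=Q(1)$. Therefore
\[
\Pr[K(\sigma)\le1]\le\frac6{r^2}+30\,\E\Bigl[\frac1{(r\sigma)^2}\Bigr]\le36\,\E\Bigl[\frac1{\max(r\kappa,8)^2}\Bigr].
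\]
Since $\sigma=\kappa$ unless $r\kappa<8$, we conclude that
\[
\Pr[K(\kappa)\le1]\le\Pr[r\kappa<8]+\Pr[K(\sigma)\le1]\le\E f(r\kappa).\qedhere
\]
\end{proof}

\end{document}
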